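\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\srem}{\sum\nolimits_{\rm rem}}
\newcommand{\sdiv}{\sum\nolimits_{\rm div}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Spontaneous synchronisation of a finite population\\ reproducing by fission into two nearly equal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

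\begin{abstract}
The equal mitosis equation
\[\p_tu(t,x)+\p_x\big(xu(t,x)\big)+B(x)u(t,x)=4B(2x)u(t,2x)\]
has persistent oscillations, whose shape is fixed by the initial state. We determine what becomes of them in a culture of about $K$ cells, maintained by removing cells at random. With exactly equal fission, the culture becomes perfectly synchronised in a time of order $K$, even if it starts from the stable size distribution. If growth and fission are perturbed by a small noise of variance $\e^2$, the culture is synchronised in the long run if and only if $K\e^2\to0$, and desynchronised if and only if $K\e^2\to\infty$. This holds for every division rule and every schedule of removals under which the sizes and the number of cells satisfy moment bounds. No Markov property is needed. For a size-dependent division rate and a regulated biomass, the critical window is described by an explicit Fleming--Viot process on the circle.
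\end{abstract}

\section*{Introduction}

Much of the use of structured population models rests on the stable size distribution: one expects that a culture which has grown for long enough is distributed according to the Perron eigenvector of the model. Bell and Anderson~\cite{BA} saw that this expectation fails in the simplest description of a bacterium, where each cell grows exponentially and splits into two halves. The density $u(t,x)$ of cells of size $x$ then solves
\begin{equation}\label{eq:main}
\p_tu(t,x)+\p_x\big(xu(t,x)\big)+B(x)u(t,x)=4B(2x)u(t,2x),\qquad x>0,
\end{equation}
where $B$ is the division rate. The \emph{phase} of a cell,
\begin{equation}\label{eq:phase}
\varphi=\log x-t\ \in\ \T:=\R/(\log2)\Z,
\end{equation}
is changed neither by growth nor by division, so the distribution of the biomass among the phases is conserved.

The consequences for Equation~\eqref{eq:main} are now well understood. Diekmann, Heijmans and Thieme~\cite{DHT} found its line of dominant eigenvalues, and Greiner and Nagel~\cite{GN} proved convergence to a periodic solution for bounded sizes. Bernard, Doumic and Gabriel~\cite{BDG} treated the half-line and computed the limit. Gabriel and Martin~\cite{GM} obtained exponential convergence for measure solutions; see also~\cite{FGM} for a general theory. There is one periodic solution for each probability measure on $\T$. The uniform measure gives the stable size distribution, and a Dirac mass gives a comb of perfectly synchronised cells. The equation has no preference within this infinite-dimensional family.

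This leaves open which of these states a population actually reaches. Two effects are missing from~\eqref{eq:main}. The first is the variability of individual cells, which is known to damp the oscillations~\cite{J,RT}. The second is that a culture kept for a long time contains a bounded number of cells and has to be diluted. Finite cultures are studied from the physical side in~\cite{JLA}. The mathematical results which compare them with the deterministic model uniformly in time, such as~\cite{CHV,R}, require a mixing property that~\eqref{eq:main} lacks. The diffusion limits for neutral markers in structured populations~\cite{FSTT,T} are likewise built around a single attracting profile.

We show that the second effect acts against the first, and we find where they balance. Consider about $K$ cells, and let $\e^2$ be the sum of the variances of the growth noise and of the division ratio. At times large compared with $K$:
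\begin{center}
\begin{tabular}{ll}
$K\e^2\to\infty$ & the phases are uniformly distributed;\\
$K\e^2\asymp1$ & the culture is partially synchronised;\\
$K\e^2\to0$ & the phases concentrate at one point.
\end{tabular}
\end{center}
This is Theorem~\ref{th:main}, our main result. In the case $\e=0$ of Bell and Anderson, the cyclic behaviour therefore appears by itself, with the largest possible amplitude. The division times may depend on size, age, added size or the history of the whole culture, and the removal times may be chosen by an observer who knows this history. We only ask that the removed cell be chosen uniformly, and that sizes and cell numbers satisfy moment bounds.

The heuristic is to compare the time $K$ needed to find a common ancestor with the time $\e^{-2}$ needed to lose the phase. It is familiar from the clustering of neutrons~\cite{MDRZ}. The difficulty is that the share of the biomass held by a family is not a martingale. As in~\cite{G}, families made of smaller cells are favoured, and this bias is of the same order as the genetic drift. For a general division rule there is no equilibrium over which it could be averaged. We overcome it with a Lyapunov function which does not depend on the rule (Theorem~\ref{th:anc}).

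Section~\ref{sec:balance} contains the model and the approximate balance laws. The threshold is proved in Section~\ref{sec:thr}. In Section~\ref{sec:B} we return to a division rate $B(x)$, verify the assumptions, and describe the size distribution and the critical window (Theorem~\ref{th:FV}).

\section{Eigenvalues and balance laws in a finite culture}\label{sec:balance}

\subsection{The model}

Fix $\theta_0\in(0,\frac12)$. For each integer $K$, let $\sigma=\sigma_K\geq0$, and let $\kappa=\kappa_K$ be a probability measure on $[\theta_0,1-\theta_0]$, symmetric about $\frac12$. Throughout the paper we assume that
\[v:=\int\big(\theta-\tfrac12\big)^2\kappa(d\theta),\qquad \e^2:=\sigma^2+v\xrightarrow[K\to\infty]{}0.\]
The value $\e=0$ is allowed. We usually omit the index $K$.

A \emph{culture} is a finite family of $n_t\geq1$ cells, with sizes $x_i(t)>0$, adapted to some filtration. Between events,
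\[dx_i=x_i\,dt+\sigma x_i\,dW_i,\]
where the $W_i$ are independent Brownian motions of this filtration. Events occur at positive stopping times, finitely many in each bounded interval. Simultaneous events are performed one after the other. The \emph{past} of an event consists of everything that precedes it, together with its time, its type and, for a division, the dividing cell. There are two types.
\begin{itemize}
\item \emph{Division.} A cell of size $x$ is replaced by two cells of sizes $\theta x$ and $(1-\theta)x$. Given the past, $\theta$ has law $\kappa$.
\item \emph{Removal}, allowed when $n\geq2$. One cell is discarded. Given the past, it is uniformly distributed among the $n$ cells.
\end{itemize}

We write $M=\sum_ix_i$ for the biomass and $w_i=x_i/M$. For quantities $F_i$ attached to the cells, the averages by mass and by number are
\[\av F=\sum_iw_iF_i,\qquad [F]=\frac1n\sum_iF_i.\]
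Weighting the cells by the positive adjoint eigenvector, here $x$, is the device used by Tough~\cite{T}. The phase distribution and its Fourier coefficients are
\[\nu_t=\sum_iw_i\,\delta_{\varphi_i},\qquad p_k(t)=\av{e^{i\omega_k\varphi}}_t,\qquad\omega_k=\frac{2\pi k}{\log2},\]
with $\varphi_i$ as in~\eqref{eq:phase}. The culture is \emph{synchronised} when $\nu_t$ is a Dirac mass, that is, when $|p_1(t)|=1$.

Our only assumption on the timing of the events is homeostasis:
\begin{equation}\label{H}\tag{H}
\forall p\geq1,\qquad\limsup_{K\to\infty}\ \sup_{t\geq0}\ \E\sup_{[t,t+1]}\Big([x^p+x^{-p}]+\Big(\frac nK\Big)^p+\Big(\frac Kn\Big)^p\Big)<\infty.
\end{equation}
Suprema in time include the states between simultaneous events. Assumption~\eqref{H} is in force in Sections~\ref{sec:balance} and~\ref{sec:thr}.

\medskip\noindent\textbf{Notation.} On an interval $I=(t,t+L]$ of fixed length, $Y=O(a_K)$ means that $|Y|\leq a_K\Xi$ throughout $I$, where $\limsup_K\sup_t\E\,\Xi^p<\infty$ for all $p$. Such bounds can be multiplied. The constants $c,C>0$ do not depend on $K$ and $t$, and $K$ is always large. The sums $\srem$ and $\sdiv$ run over the removals and the divisions in the interval under study. Their terms are evaluated just before the event, and $*$ is the index of the cell concerned. The expectation given the past of an event is $\E_-$.

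\medskip

We have $\sum_iw_i^rx_i^a=n^{1-r}[x^{r+a}][x]^{-r}$. By~\eqref{H} and Jensen's inequality, locally uniformly in $r,a\in\R$,
\begin{equation}\label{eq:mom}
\Big(K^{r-1}\sum_iw_i^rx_i^a\Big)^{\pm1}=O(1),\qquad \max_iw_ix_i^a=O(K^{-3/4}),\qquad \Big(\frac MK\Big)^{\pm1}=O(1).
\end{equation}
The second bound follows from the first with $r=4$. Also, since $\sum_iw_i^2=[x^2]/(n[x]^2)$,
\begin{equation}\label{eq:giant}
\max_iw_i\geq\tfrac12\quad\Longrightarrow\quad n\leq4[x^2]/[x]^2.
\end{equation}
When $n\geq2$ we have $(1-w_i)^{-1}\leq\sum_jw_j^{-1}=n^2[x][x^{-1}]$. Together with~\eqref{eq:giant}, this gives $\max_i(1-w_i)^{-1}=O(1)$ at all removals.

We shall use two formulas repeatedly. If $dF_i=a_i\,dt+b_i\,dW_i$ between events, It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{split}
d\av F={}&\av{a+\sigma b}\,dt-\sigma\sum_iw_i^2\big(b_i+\sigma(F_i-\av F)\big)\,dt\\
&+\sum_iw_i\big(b_i+\sigma(F_i-\av F)\big)\,dW_i.
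\end{split}
\end{equation}
At a removal, because $\sum_iw_i(F_i-\av F)=0$,
\begin{equation}\label{eq:rem}
\Delta\av F=-\frac{w_*(F_*-\av F)}{1-w_*},\qquad \E_-\Delta\av F=-\frac1n\sum_i\frac{w_i^2(F_i-\av F)}{1-w_i}.
\end{equation}

\subsection{Counting the events}

Nothing has been assumed about the frequency of the events, but homeostasis controls it. Besides the Burkholder--Davis--Gundy inequality we use the following classical bounds, see~\cite{Bu}. For $p\geq2$, nonnegative adapted variables $\xi_j$ and a discrete martingale $N$ started at $0$,
\begin{gather*}
c_p\Big\|\sum\E_-\xi_j\Big\|_p\leq\Big\|\sum\xi_j\Big\|_p\leq C_p\Big(\Big\|\sum\E_-\xi_j\Big\|_p+\|\sup\xi_j\|_p\Big),\\
\big\|\sup|N|\big\|_p\leq C_p\Big(\Big\|\Big(\sum\E_-|\Delta N|^2\Big)^{1/2}\Big\|_p+\big\|\sup|\Delta N|\big\|_p\Big).
\end{gather*}

\begin{lemma}\label{lm:count}
On $I=(t,t+L]$ we have $\srem\frac1n=O(1)$ and $\sdiv w_*(1+x_*)=O(1)$. Moreover, for $u\in I$,
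\begin{equation}\label{eq:clock}
\sum_{{\rm rem\ in\ }(t,u]}\frac1n=u-t-\log\frac{M_u}{M_t}+O(K^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Divisions preserve $M$, and $\sum_iw_i^2=O(K^{-1})$. Hence
\[\log\frac{M_u}{M_t}=u-t+\sum_{{\rm rem\ in\ }(t,u]}\log(1-w_*)+O(K^{-1/2}).\]
It follows that $\srem w_*=O(1)$, and then $\srem\frac1n=O(1)$ since $\E_-w_*=\frac1n$. Replacing $-\log(1-w_*)$ by $w_*$ costs at most $\srem w_*^2/(1-w_*)=O(K^{-3/4})$. The martingale $\srem(w_*-\frac1n)$ is $O(K^{-1/2})$, as its conditional variances add up to at most $\srem\frac1n\sum_iw_i^2=O(K^{-1})$. This proves~\eqref{eq:clock}.

Now take $F=x+\log x$, so that $\av F=O(1)$. A division decreases $\av F$ by
\[w_*\big(2\theta(1-\theta)x_*-\theta\log\theta-(1-\theta)\log(1-\theta)\big)\geq c\,w_*(1+x_*).\]
The contribution of~\eqref{eq:ito} is $O(1)$. So is that of the removals, because $|\Delta\av F|=O(1)$ and $\E_-|\Delta\av F|=O(1)/n$. The total decrease due to divisions is therefore $O(1)$.
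\end{proof}

\subsection{Perturbed eigenvalues and balance laws}

For Equation~\eqref{eq:main} the coefficients $p_k$ are conserved. When $\e>0$ we replace the exponent $i\omega_k$ by a nearby root of $\hat\kappa(\zeta)=1$, where
\[\hat\kappa(\zeta)=\int\big(\theta^{1+\zeta}+(1-\theta)^{1+\zeta}\big)\kappa(d\theta).\]
Such roots are a standard tool in fragmentation theory, see for instance~\cite{JN}. Their use here is that a division preserves $\sum_ix_i^{1+\zeta}$ on average, whenever it happens.

\begin{lemma}\label{lm:root}
Let $k\neq0$. For $K$ large there is a root $\zeta_k=i\omega_k+O(v)$ of $\hat\kappa(\zeta)=1$. The number $\eta_k:=i\omega_k-\zeta_k-\frac{\sigma^2}2\zeta_k(1+\zeta_k)$ satisfies
\[\eta_k=\frac{1-\hat\kappa(i\omega_k)}{\log2}+\frac{\sigma^2}2(\omega_k^2-i\omega_k)+O(\e^4),\qquad c_k\e^2\leq\re\eta_k\leq|\eta_k|\leq C_k\e^2.\]
\end{lemma}

\begin{proof}
The integrand defining $\hat\kappa$ is smooth and even in $\theta-\frac12$. Thus $\hat\kappa(\zeta)=2^{-\zeta}+O(v)$ locally uniformly, and Rouch\'e's theorem gives $\zeta_k$. Between $i\omega_k$ and $\zeta_k$ we have $\hat\kappa'=-\log2+O(v)$, which gives the expansion and the upper bound.

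For the lower bound, write $1-\re\hat\kappa(i\omega_k)=\int h\,d\kappa$ with
\[h(\theta)=\theta\big(1-\cos(\omega_k\log\theta)\big)+(1-\theta)\big(1-\cos(\omega_k\log(1-\theta))\big).\]
Near $\frac12$ we have $h(\theta)\sim2\omega_k^2(\theta-\frac12)^2$. If $h(\theta)=0$, then $\theta$ and $1-\theta$ are integer powers of $2^{1/|k|}$. The numbers $2^{j/|k|}$, $0\leq j<|k|$, are linearly independent over $\mathbb Q$. So $\theta$ and $1-\theta$ are integer powers of $2$, and $\theta=\frac12$. By compactness $h(\theta)\geq c(\theta-\frac12)^2$ on $[\theta_0,1-\theta_0]$.
\end{proof}

Fix $k\neq0$ and set $f_i=e^{-i\omega_kt}x_i^{\zeta_k}$ and $Z=Z_k=\av f$. Then
\begin{equation}\label{eq:close}
|f_i-e^{i\omega_k\varphi_i}|\leq C\e^2(x_i+x_i^{-1}),\qquad Z_k=p_k+O(\e^2).
\end{equation}
By~\eqref{eq:rem}, the jump of $Z$ at a removal has conditional mean and second moment
\begin{equation}\label{eq:ab}
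\beta=-\frac1n\sum_i\frac{w_i^2(f_i-Z)}{1-w_i},\qquad\alpha=\frac1n\sum_i\frac{w_i^2|f_i-Z|^2}{(1-w_i)^2}.
\end{equation}

\begin{lemma}[Balance laws]\label{lm:bal}
For $u\in I$,
\begin{equation}\label{eq:bal}
Z_u=Z_t-\eta_k\int_t^uZ_s\,ds+\sum_{{\rm rem\ in\ }(t,u]}\beta+N_u-N_t+O(\e^2/K),
\end{equation}
where $N$ is a martingale. The Brownian motions and the divisions contribute $O(\e^2/K)$ to its conditional variances on $I$, and $\srem(\alpha+|\beta|)=O(K^{-1})$. Consequently
\begin{equation}\label{eq:slow}
N_u-N_t=O(K^{-1/2}),\qquad |Z_u-Z_t|+|p_k(u)-p_k(t)|=O(K^{-1/2}+\e^2).
\end{equation}
\end{lemma}

\begin{proof}
For $F=f$ in~\eqref{eq:ito} we have $b=\sigma\zeta_kf$ and $a+\sigma b=-\eta_kf$. The other drift term and the bracket are $O(\sigma^2/K)$ by~\eqref{eq:mom}. At a division,
\[\Delta Z=w_*f_*\big(\theta^{1+\zeta_k}+(1-\theta)^{1+\zeta_k}-1\big).\]
The last factor is centred and Lipschitz in $\theta$, so its variance is at most $Cv$. The proof of Lemma~\ref{lm:root} shows that $-\frac12\leq\re\zeta_k\leq0$, whence $w_*^2|f_*|^2\leq w_*(1+x_*)/M$. By Lemma~\ref{lm:count} these variances add up to $O(v/K)$. Finally $n(\alpha+|\beta|)=O(K^{-1})$, and all jumps are $O(K^{-3/4})$. Lemma~\ref{lm:count} and the martingale inequalities give the rest.
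\end{proof}

\section{The synchronisation threshold}\label{sec:thr}

We first show that a single family takes over the culture in a time of order $K$ (Section~\ref{sec:anc}). We then combine this with the balance laws to prove the main result (Section~\ref{sec:conv}).

\subsection{A common ancestor}\label{sec:anc}

For $\rho\geq4$ define a function on $[0,\infty]$ by
\[H(r)=\begin{cases}r^{1/2}&r\leq1/\rho,\\ a-b\,(r+r^{-1})&1/\rho\leq r\leq\rho,\\ r^{-1/2}&r\geq\rho,\end{cases}\qquad b=\frac{\rho^{1/2}}{2(\rho^2-1)},\quad a=\rho^{-1/2}+b\,(\rho+\rho^{-1}).\]
It is $C^1$ on $(0,\infty)$ with a locally Lipschitz derivative. It satisfies $H(r)=H(1/r)$ and $0\leq H\leq2\rho^{-1/2}\leq1$.

\begin{lemma}\label{lm:H}
For $0<r<\infty$ and $0\leq u\leq1$,
\[H\big(r(1-u)\big)-H(r)+urH'(r)\leq\Gamma(r)u^2,\qquad\Gamma(r):=\begin{cases}-r^{1/2}/8&r<1/\rho,\\-\rho^{-7}&1/\rho\leq r\leq\rho,\\8\rho^{-1/2}&r>\rho.\end{cases}\]
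In particular $\frac12r^2H''(r)\leq\Gamma(r)$ wherever $H''$ exists.
\end{lemma}

\begin{proof}
The first case is the inequality $\sqrt{1-u}\leq1-\frac u2-\frac{u^2}8$. The second follows from Taylor's formula, because $H''\leq-2b\rho^{-3}\leq-\rho^{-9/2}$ on $(0,\rho)$ and $r^2\geq\rho^{-2}$. Let $r>\rho$. If $u\leq\frac12$, Taylor's formula and the global bound $H''(s)\leq\frac34s^{-5/2}$ give at most $3r^{-1/2}u^2$. If $u>\frac12$, then $H'(r)\leq0$ and the left-hand side is at most $2\rho^{-1/2}\leq8\rho^{-1/2}u^2$.
\end{proof}

\begin{theorem}\label{th:anc}
Under Assumption~\eqref{H} there is $C$ such that for all $T\geq1$,
\[\liminf_{K\to\infty}\ \inf_{t\geq0}\ \PP\big(\text{all cells at time $t+TK$ descend from one cell at time $t$}\big)\geq1-CT^{-1/16}.\]
\end{theorem}

\begin{proof}
We may assume that $\rho:=T^{1/8}\geq4$. At time $t$, put each cell in class $1$ or $2$ by an independent fair coin, and let the classes be inherited. If two of these cells have descendants at time $t+TK$, then both classes are present at that time with conditional probability at least $\frac12$. It is thus enough to bound the probability of the event $\Omega$ that both classes survive.

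Let $M_1,M_2$ be the masses of the classes and $r=M_1/M_2$. While both are present, let $u_i=x_i/M_j$ for a cell $i$ of class $j$, and let $U_j$ be the sum of the $u_i^2$ over class $j$. Set
\[G=\Gamma(r)\,U_1+\Gamma(1/r)\,U_2.\]

\emph{Step 1: the drift of $H(r)$.} Removing a cell of class $1$ multiplies $r$ by $1-u_i$, and removing a cell of class $2$ does the same to $1/r$. The $u_i$ add up to $1$ in each class, and $rH'(r)+r^{-1}H'(1/r)=0$. The first-order terms in Lemma~\ref{lm:H} therefore cancel, and at a removal
\[\E_-\Delta H(r)\leq G/n.\]
Divisions do not change $r$. Between events, the drift of $H(r)$ is
\[\tfrac12\sigma^2\big(U_1\,r^2H''(r)+U_2\,r^{-2}H''(1/r)\big)\leq\sigma^2G.\]

\emph{Step 2: a bound on $G$.} The quantity
\[R=1+\frac nK+32K\sum_iw_i^2+\frac8K\Big(\sum_iw_i^{-1}\Big)^{1/2}\]
depends neither on $\rho$ nor on the classes, and $R=O(1)$ by~\eqref{eq:mom}. We claim that
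\begin{equation}\label{eq:G}
KG\leq-\frac{\rho^{-7}}R+R\,\mathbf 1_{\{4R^4>\rho\}}\leq-\frac{\rho^{-7}}R+\frac{4^8R^{33}}{\rho^8}.
\end{equation}
For $1/\rho\leq r\leq\rho$ this follows from $U_1\geq1/n$. By symmetry it remains to consider $r<1/\rho$. Let $q=M_1/M\leq r$. H\"older's inequality gives
\[q=\sum_{\text{class }1}w_i\leq\big(q^2U_1\big)^{2/3}\Big(\sum_iw_i^{-1}\Big)^{1/3},\]
so that $r^{1/2}U_1\geq q^{1/2}U_1\geq8/(KR)$. Also $8U_2\leq32\sum_iw_i^2\leq R/K$. Hence $KG\leq-1/R+R\rho^{-1/2}$. This is at most $-1/(2R)$ when $4R^4\leq\rho$, and~\eqref{eq:G} follows.

\emph{Step 3: conclusion.} From now on sums run over $(t,t+TK]$. Let $S=\frac1K\srem\frac1{nR}$. The process $H(r)$ lies in $[0,1]$ and stays at $0$ once a class has disappeared. Steps 1 and 2, with Lemma~\ref{lm:count} on each unit interval, give
\[\rho^{-7}\,\E[S\mathbf 1_\Omega]\leq1+CT\rho^{-8}=1+C.\]
Summing~\eqref{eq:clock} over unit intervals, we get $\srem\frac1n\geq TK/2$ with probability $1-o(1)$. By Markov's inequality, $\srem\frac Rn\leq\rho^{1/2}TK$ with probability at least $1-C\rho^{-1/2}$. When both hold, the Cauchy--Schwarz inequality yields
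\[S\geq\frac{\big(\srem1/n\big)^2}{K\srem R/n}\geq\frac{\rho^{15/2}}4.\]
Therefore $\PP(\Omega)\leq C\rho^{-1/2}+o(1)$, uniformly in $t$.
\end{proof}

\subsection{Convergence}\label{sec:conv}

\begin{theorem}\label{th:main}
Assume~\eqref{H}, and let $t_K/K\to\infty$.
\begin{enumerate}
\item[(i)] The phase distribution $\nu_{t_K}$ converges weakly, in probability, to the uniform measure on $\T$ if and only if $K\e^2\to\infty$.
\item[(ii)] We have $|p_1(t_K)|\to1$ in probability, that is, $\nu_{t_K}$ approaches the set of Dirac masses, if and only if $K\e^2\to0$.
\item[(iii)] For each $k\neq0$ there are $c,C,T>0$ such that for $K$ large and all $t\geq TK$,
\[\frac c{\sqrt{1+K\e^2}}-C\e^2\leq\big(\E|p_k(t)|^2\big)^{1/2}\leq\frac C{\sqrt{1+K\e^2}}+C\e^2.\]
\end{enumerate}
\end{theorem}

\begin{remark}
When $\e=0$, Theorem~\ref{th:anc} says more. With probability at least $1-CT^{-1/16}-o(1)$, all cells have exactly the same phase at all times after $TK$. The scale $K$ is the right one. Indeed, summing~\eqref{eq:bal} over unit intervals gives $\E|p_1(\delta K)-p_1(0)|^2\leq C\delta+o(1)$ for $\delta\leq1$. A culture with $|p_1(0)|\leq1-c$ is thus synchronised at time $\delta K$ with probability at most $C\delta/c^2+o(1)$.
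\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $k\neq0$ and let $y(t)=\E|Z_k(t)|^2\leq1+C\e^2$. The terms $o(1)$ below are uniform in $t$.

\emph{Step 1: a recursion for $y$.} By~\eqref{eq:clock} we can fix $L$ such that $A:=\srem\frac1n$, summed over $I=(t,t+L]$, satisfies $\E A\geq1$. Apply It\^o's formula to $e^{2s\re\eta_k}|Z_s|^2$ and use Lemma~\ref{lm:bal}. We obtain
\begin{equation}\label{eq:rec}
y(t+L)=e^{-2L\re\eta_k}\,y(t)+\frac{J(t)+o(1)}K,\qquad J(t)=K\,\E\srem\big(\alpha+2\re(\bar Z\beta)\big).
\end{equation}
Clearly $|J|\leq C$. We claim that
\begin{equation}\label{eq:J}
c-C\sqrt{y(t)}-o(1)\leq J(t)\leq C\sqrt{|1-y(t)|}+o(1).
\end{equation}
For the lower bound, use $|f_i-Z|^2\geq\frac12|f_i|^2-|Z|^2$ in~\eqref{eq:ab}. With~\eqref{eq:mom}, this gives a variable $\Xi=O(1)$ such that
\[J(t)\geq\E[A/\Xi]-\E\big[\Xi\sup\nolimits_I|Z|\big].\]
The first term is at least $(\E A)^2/\E[A\Xi]\geq c$. The second is at most $C\sqrt{y(t)}+o(1)$ by~\eqref{eq:slow}. For the upper bound, let $D=\av{|f-Z|^2}=1-|Z|^2+O(\e^2)$. By the Cauchy--Schwarz inequality,
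\[n\big(\alpha+2|Z||\beta|\big)\leq O(1)\Big(\sum_iw_i^3(1+|f_i|)^2\Big)^{1/2}D^{1/2}=O(K^{-1})\,D^{1/2}.\]
Since $\E\sup_ID\leq|1-y(t)|+o(1)$ by~\eqref{eq:slow}, the claim follows.

We shall use an elementary fact. Let $b,\delta>0$, and let $(u_j)$ be a sequence with $u_0\geq-1$ such that
\begin{equation}\label{eq:barrier}
u_j\leq b\ \Rightarrow\ u_{j+1}\geq u_j+\delta/K,\qquad u_j\geq b\ \Rightarrow\ u_{j+1}\geq b/2.
\end{equation}
Then $u_j\geq b/2$ for all $j\geq(b+1)K/\delta+1$.

\emph{Step 2: proof of (iii) and (i).} By~\eqref{eq:rec} and Lemma~\ref{lm:root}, $y(t+L)\leq e^{-c\e^2}y(t)+C/K$. Iterating, and recalling that $y$ is bounded, we get $y(t)\leq C/(1+K\e^2)$ for $t\geq K$. In the other direction, for some constants $c_1,C_1$,
\[y(t+L)\geq(1-C_1\e^2)\,y(t)+\frac{c_1-C_1\sqrt{y(t)}}K.\]
Let $y_0=(c_1/2C_1)^2$ and $b=\min\big(y_0,c_1/(4C_1K\e^2)\big)$. If $y(t)\leq b$, then $y(t+L)\geq y(t)+c_1/(4K)$. If $b\leq y(t)\leq y_0$, then $y(t+L)\geq y(t)/2$. If $y(t)\geq y_0$, then $y(t+L)\geq y_0-o(1)$. So~\eqref{eq:barrier} holds for $u_j=y(s+jL)$, $0\leq s<L$. Hence $y(t)\geq c/(1+K\e^2)$ for $t\geq TK$, with $T$ independent of $K$. With~\eqref{eq:close}, this proves (iii).

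Convergence to the uniform measure means that $p_k(t_K)\to0$ in probability for all $k\neq0$. As $|p_k|\leq1$, assertion (i) follows from (iii).

\emph{Step 3: necessity in (ii).} Suppose that $K\e^2\geq a>0$ along a subsequence. Take $k=1$ and $u=1-y\geq-o(1)$. By~\eqref{eq:rec} and~\eqref{eq:J},
\[u(t+L)\geq u(t)+\frac{ca\,(1-u(t))-C\sqrt{|u(t)|}-o(1)}K.\]
Thus~\eqref{eq:barrier} holds for small $b,\delta$ independent of $K$. Along the subsequence we get $\E|p_1(t_K)|^2\leq1-b/2+o(1)$.

\emph{Step 4: sufficiency in (ii).} Suppose that $K\e^2\to0$. Fix $T$ and work on $(t_K-TK,t_K]$. Let $\delta_i$ be the phase of cell $i$ minus the phase of its ancestor at time $t_K-TK$, and let $F_i=1-\cos(\omega_1\delta_i)\geq0$. Initially $\av F=0$. By~\eqref{eq:ito}, its drift between events is at most $C\sigma^2$. At a division,
\[\E_-\Delta\av F\leq w_*\,|\hat\kappa(i\omega_1)-1|\leq Cv\,w_*.\]
At a removal, \eqref{eq:rem} gives $\E_-\Delta\av F\leq\gamma\av F$, with $\gamma=\frac1n\sum_iw_i^2/(1-w_i)$. Since $(1+\gamma)e^{-\gamma}\leq1$, Lemma~\ref{lm:count} yields
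\[\E\Big[\av F_{t_K}\exp\Big(-\srem\gamma\Big)\Big]\leq CTK\e^2\to0,\qquad\E\srem\gamma\leq CT.\]
Hence $\av F_{t_K}\to0$ in probability. If all cells have the same ancestor at time $t_K-TK$, then $|p_1(t_K)|\geq1-\av F_{t_K}$. We conclude by Theorem~\ref{th:anc}, letting $T\to\infty$.
\end{proof}

\section{Size-dependent division rate}\label{sec:B}

We now suppose that each cell divides at rate $B(x_i)$. We take the assumptions of~\cite{BDG}, with continuity added: for some $\gamma_0,\gamma_1,\gamma_2>0$,
\begin{equation}\label{eq:B}
\left\{\begin{array}{l}
B:(0,\infty)\to(0,\infty)\text{ is continuous},\\[1mm]
B(x)\leq Cx^{\gamma_0}\text{ for small }x,\qquad cx^{\gamma_1}\leq B(x)\leq Cx^{\gamma_2}\text{ for large }x.
\end{array}\right.
\end{equation}
The initial states are deterministic, with $[x^p+x^{-p}]$ bounded in $K$ for every $p$.

\subsection{Homeostasis}

Here are three usual ways of maintaining a culture.
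\begin{itemize}
\item \emph{Moran model:} $n_0=K$, and each division is followed by one removal.
\item \emph{Serial dilution:} $n_0=K$, and whenever $n$ reaches a fixed multiple of $K$, cells are removed until $n=K$.
\item \emph{Turbidostat:} $K-1\leq M_0<K$, and a cell is removed whenever $M\geq K$ and $\max_iw_i\leq\frac12$. The second condition only serves to prevent a collapse of the culture.
\end{itemize}

\begin{proposition}\label{pr:H}
Under~\eqref{eq:B}, the bound on $[x^p+x^{-p}]$ in~\eqref{H} holds for every schedule of removals. Assumption~\eqref{H} holds for the three protocols above. The turbidostat also satisfies
\begin{equation}\label{eq:T}
\forall\delta>0,\qquad\sup_{t\geq0}\ \PP\Big(\sup_{[t,t+1]}|M/K-1|>\delta\Big)\xrightarrow[K\to\infty]{}0.
\end{equation}
\end{proposition}

\begin{proof}
Let $V=x^p+x^{-p}$ with $p\geq3$. A removal does not change the conditional mean of $[V]$. A division changes $[V]$ by at most $(-cx_*^p+Cx_*^{-p})/(n+1)$. For $K$ large the drift of $[V]$ is therefore at most
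\[\big[\,2p\,x^p-2x^{-p}-\tfrac c2B(x)x^p+CB(x)x^{-p}\,\big]\leq C'-[V],\]
because $B$ tends to $0$ at $0$ and to $\infty$ at $\infty$. So $\E[V]_t$ is bounded. Moreover $[V]_u+C'(t+1-u)$ is a nonnegative supermartingale on $[t,t+1]$, whence $\PP(\sup_{[t,t+1]}[V]>a)\leq C/a$. Applying this with $2p$ in place of $p$, and using Jensen's inequality, we get the required bound.

The same estimate, stopped before a possible explosion, shows that there is none. Indeed the compensator $\int[B]\,dt$ of $\sdiv\frac1n$ is finite on bounded intervals, while the $j$-th term of this sum is at least $1/(n_0+j)$.

For the first two protocols, $n/K$ is bounded above and below. Consider the turbidostat. The quantity $\Phi=(K/M-2)_+^p$ is unchanged by divisions and vanishes before and after each removal. Between events its drift is at most $C-\Phi$ when $\sigma$ is small. The argument above gives $K/M=O(1)$, so $K/n=[x]K/M=O(1)$. If $M\leq K$, then $n/K\leq1/[x]$. A state with $M>K$ either has $\max_iw_i\geq\frac12$, or is obtained from such a state, at the same instant, by at most one division and some removals. By~\eqref{eq:giant}, $n/K=O(1)$ in all cases. This proves~\eqref{H}.

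To prove~\eqref{eq:T}, fix $L$ and work on $[(t-L)_+,t+1]$. By~\eqref{eq:mom}, with probability $1-o(1)$ we have $\max_iw_i\leq K^{-1/2}$ throughout. Then $M\leq K$, and each removal leaves $M\geq K(1-K^{-1/2})$. Between removals $\log M$ increases at unit speed, up to an error $O(K^{-1/2})$. So $M/K=1-o(1)$ after the first removal, and also before it if $t\leq L$. If $t>L$ and there is no removal in $(t-L,t]$, then $\log(K/M_{t-L})\geq L-o(1)$, which has probability at most $C/L$. Let $L\to\infty$.
\end{proof}

\subsection{The size distribution}

Under~\eqref{eq:B}, Equation~\eqref{eq:main} has a positive solution $e^t\cU(x)$ with $\int x\,\cU\,dx=1$. The function $\cU$ is continuous and $x^a\cU$ is bounded for all $a\in\R$ \cite[Theorem~1]{BDG}, \cite{DG}. For $\varphi\in\T$, define the comb $\pi_\varphi$ and the operator $\Pi$ by
\[\pi_\varphi=\log2\sum_{y:\ \log y\equiv\varphi}y^2\,\cU(y)\,\delta_y,\qquad\Pi f(x)=\int f\,d\pi_{\log x}.\]
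The average of $\pi_\varphi$ over $\T$ is $x\,\cU(x)dx$, the stable distribution of the biomass.

Let $\cL f=xf'+B(x)\big(f(x/2)-f(x)\big)$, and let $(P_s)$ be the associated Markov semigroup. In other words, $P_sf(x)=e^{-s}\int yf(y)\,u(s,dy)$, where $u$ solves~\eqref{eq:main} with $u(0)=\delta_x/x$. We use two results of Gabriel and Martin~\cite[Proposition~2 and Theorem~1]{GM}. First, if $f$ is bounded and $C^1$, then $P_sf(x)$ is $C^1$ in $(s,x)$ and $\p_sP_sf=\cL P_sf$. Second, there are $a,C>0$ such that for all bounded $f$,
\begin{equation}\label{eq:GM}
|P_sf(x)-\Pi f(xe^s)|\leq Ce^{-as}(x+x^{-1})\|f\|_\infty.
\end{equation}
This is their convergence in total variation with weight $1+x^2$. They describe the limit, for $f\in C^1_c$, by Fej\'er sums with coefficients $\int y^{1-i\omega_k}f(y)\,\cU(y)\,dy$. These are the Fourier coefficients of the continuous periodic function $\varphi\mapsto\Pi f(e^\varphi)$, which gives the form~\eqref{eq:GM}. In particular $\Pi1=1$ and $\Pi^2=\Pi$.

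\begin{lemma}\label{lm:loc}
Assume~\eqref{eq:B} and~\eqref{H}. If $f$ is continuous and $|f|\leq C(x^p+x^{-p})$ for some $p$, then $\E|\av{f-\Pi f}_t|\to0$ as $\min(K,t)\to\infty$.
\end{lemma}

\begin{proof}
By truncation we may assume that $f$ is bounded. Fix $s>0$. For $g\in C_c^\infty([0,s]\times(0,\infty))$ we have, uniformly in $t$,
\begin{equation}\label{eq:weak}
\E\Big|\av{g(s,\cdot)}_{t+s}-\av{g(0,\cdot)}_t-\int_0^s\av{(\p_u+\cL)g(u,\cdot)}_{t+u}\,du\Big|\xrightarrow[K\to\infty]{}0.
\end{equation}
Indeed, the drift due to growth and divisions converges uniformly to the one written, since $\sigma\to0$ and $\kappa\to\delta_{1/2}$. The removals add $O(K^{-1})$ by~\eqref{eq:rem}, and the martingale part is $O(K^{-1/2})$. By density, \eqref{eq:weak} holds for $g\in C^1_c$.

Let $h$ be bounded and $C^1$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. For $g(u,x)=\chi(\frac{\log x}\ell)P_{s-u}h(x)$ we have $|(\p_u+\cL)g|\leq C(1+B)/\ell$. Since $\av{B+x+x^{-1}}=O(1)$, letting $\ell\to\infty$ gives
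\[\sup_{t\geq0}\ \E\big|\av h_{t+s}-\av{P_sh}_t\big|\xrightarrow[K\to\infty]{}0.\]
This extends to bounded continuous $h$ by uniform approximation. For $h=f-\Pi f$, \eqref{eq:GM} gives $\E|\av{P_sh}_t|\leq Ce^{-as}$, and $s$ is arbitrary.
\end{proof}

\begin{corollary}\label{cor}
Assume~\eqref{eq:B} and~\eqref{H}, and let $t_K/K\to\infty$. In probability and for the weak topology, the distribution of the biomass $\sum_iw_i\delta_{x_i}$ at time $t_K$
\begin{enumerate}
\item[(i)] converges to $x\,\cU(x)dx$ if and only if $K\e^2\to\infty$;
\item[(ii)] approaches the periodic orbit $\{\pi_\varphi:\varphi\in\T\}$ if and only if $K\e^2\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lm:loc}, this distribution is asymptotic to $\int\pi_{\varphi+t_K}\,\nu_{t_K}(d\varphi)$. The map $\nu\mapsto\int\pi_\varphi\,\nu(d\varphi)$ is continuous and injective on the compact set of probability measures on $\T$. It is thus a homeomorphism onto its image, and Theorem~\ref{th:main} applies.
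\end{proof}

In particular, for $\e=0$, a culture prepared according to $\cU$ ends up on the orbit of combs, although the corresponding solution of~\eqref{eq:main} never oscillates.

\subsection{The critical window}

Let $m=\int_0^\infty x^2\,\cU(x)\,dx$. Suppose that the limits
\begin{equation}\label{eq:psi}
\psi_k=\lim_{K\to\infty}K\Big(\frac{1-\hat\kappa(i\omega_k)}{\log2}+\frac{\sigma^2}2(\omega_k^2-i\omega_k)\Big),\qquad k\in\Z,
\end{equation}
exist and are finite. By Lemma~\ref{lm:root}, $K\e^2$ is then bounded and $K\eta_k\to\psi_k$. Conversely, \eqref{eq:psi} holds along a subsequence whenever $K\e^2$ is bounded. As a limit of L\'evy exponents, $(\psi_k)$ is the exponent of a L\'evy process on $\T$.

The \emph{Fleming--Viot process}~\cite{EK93} with this mutation and with resampling rate $m$ is the continuous process of probability measures on $\T$ whose Fourier coefficients $q_k$ satisfy
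\begin{equation}\label{eq:FV}
dq_k=-\psi_kq_k\,ds+d\mathcal N_k,\qquad d\langle\mathcal N_k,\mathcal N_l\rangle=m\,(q_{k+l}-q_kq_l)\,ds,
\end{equation}
where the $\mathcal N_k$ are martingales and the bracket is bilinear.

\begin{theorem}\label{th:FV}
Assume~\eqref{eq:B}, \eqref{H}, \eqref{eq:T} and~\eqref{eq:psi}. Let $t_K\geq0$ be such that $\nu_{t_K}$ converges in law. Then $(\nu_{t_K+Ks})_{s\geq0}$ converges in law, in the Skorokhod space, to the process~\eqref{eq:FV}.

If $\re\psi_1>0$, this process has a unique stationary law. For every sequence with $t_K/K\to\infty$, the measure $\nu_{t_K}$ converges in law to it, and
\begin{equation}\label{eq:amp}
\E|p_k(t_K)|^2\xrightarrow[K\to\infty]{}\frac m{m+2\re\psi_k}.
\end{equation}
\end{theorem}

\begin{remark}
If $K\sigma^2\to a$, $Kv\to b$ with $a+b>0$, and $K\int|\theta-\frac12|^3d\kappa\to0$, the mutation is a Brownian motion with drift. The limit in~\eqref{eq:amp} is then
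\[\Big(1+\frac{4\pi^2k^2}{m\log^22}\Big(a+\frac{4b}{\log2}\Big)\Big)^{-1}.\]
The division rate enters only through the number $m$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:FV}]
\emph{Step 1: averaging over a period.} Let $L=\log2$ and $I=(t,t+L]$. We claim that for each $k\in\Z$, as $\min(K,t)\to\infty$,
\begin{equation}\label{eq:avg}
\E\Big|K\srem\frac1n\sum_iw_i^2e^{i\omega_k\varphi_i}-mL\,p_k(t)\Big|\to0.
\end{equation}
The quantity inside is $O(1)$, so convergence in probability is enough. We have $K\sum_iw_i^2e^{i\omega_k\varphi_i}=\frac KMY$ with $Y=\av{xe^{i\omega_k\varphi}}$, and $K/M\to1$ by~\eqref{eq:T}. Growth and divisions give $Y$ a drift $O(1)$, removals add $O(K^{-1})$, and its martingale part is $O(K^{-1/2})$. The oscillation of $Y$ on subintervals of length $\delta$ is thus $O(\delta+K^{-1/2})$. By~\eqref{eq:clock} and~\eqref{eq:T}, the sum of $\frac1n$ over the removals in a subinterval tends to its length. Hence $\srem Y/n-\int_IY_u\,du\to0$.

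Let $\bar x(\varphi)=\int y\,\pi_\varphi(dy)$. This is a continuous function on $\T$ with mean $m$. Lemma~\ref{lm:loc}, applied to $f=x^{1+i\omega_k}$, gives
\[\E\Big|Y_u-\int e^{i\omega_k\varphi}\,\bar x(\varphi+u)\,\nu_u(d\varphi)\Big|\to0,\]
uniformly in $u\in I$. Approximating $\bar x$ by trigonometric polynomials and using~\eqref{eq:slow}, we may replace $\nu_u$ by $\nu_t$. Integration over the period $I$ then gives~\eqref{eq:avg}.

\emph{Step 2: tightness.} Let $\tilde Z_k(s)=Z_k(t_K+Ks)$. Since $\e^2=O(K^{-1})$, Lemma~\ref{lm:bal} shows that over a step $1/K$ the increment of $\tilde Z_k$ is $O(K^{-1})$ plus a martingale increment $O(K^{-1/2})$. By Burkholder's inequality,
\[\E|\tilde Z_k(s')-\tilde Z_k(s)|^4\leq C|s'-s|^2\]
for $s,s'$ in a bounded part of the grid $K^{-1}\mathbb N$. By~\eqref{eq:slow} and a union bound, the largest oscillation within a step tends to $0$ in probability. Kolmogorov's criterion and~\eqref{eq:close} show that each Fourier coefficient of $\nu_{t_K+Ks}$ is tight, with continuous limits. As $\T$ is compact, the same holds for the measures.

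\emph{Step 3: identification.} In~\eqref{eq:ab} and in the conditional covariances at removals, we may replace $f_i$, $Z_k$ and $1-w_i$ by $e^{i\omega_k\varphi_i}$, $p_k(t)$ and $1$. We may also drop the products of conditional means. By~\eqref{eq:mom}, \eqref{eq:close} and~\eqref{eq:slow}, the error over a period is $O(K^{-3/2})$. Then~\eqref{eq:avg}, for the indices $0$, $k$, $l$ and $k+l$, gives in $L^1$
\[K\srem\beta\to0,\qquad K\srem\E_-[\Delta N_k\,\Delta N_l]-mL\,(p_{k+l}-p_kp_l)(t)\to0.\]
The Brownian motions and the divisions contribute $O(K^{-2})$ per period. We sum over the periods in $(t_K,t_K+Ks]$; the first $\sqrt K$ of them are negligible. By the moment bounds of Step 2, the martingale properties pass to the limit. Every limit point therefore solves~\eqref{eq:FV}.

\emph{Step 4: uniqueness and large times.} For $\mathbf k=(k_1,\dots,k_r)$, let $Q_{\mathbf k}(s)=\E\prod_jq_{k_j}(s)$. It\^o's formula and~\eqref{eq:FV} give
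\[Q_{\mathbf k}'=-\Big(\sum_j\psi_{k_j}+m\binom r2\Big)Q_{\mathbf k}+m\sum_{i<j}Q_{\mathbf k^{ij}},\]
where $\mathbf k^{ij}$ is obtained by replacing $k_i$ and $k_j$ by their sum. This system is triangular, so the initial law determines the law at each time. This implies uniqueness for the martingale problem~\cite[Theorem~4.4.2]{EK86}, and proves the first assertion.

If $\re\psi_1>0$, then $\re\psi_k>0$ for all $k\neq0$ by Lemma~\ref{lm:root}. By induction on $r$, each $Q_{\mathbf k}(s)$ converges as $s\to\infty$, uniformly in the initial law, to a limit which does not depend on that law. There is thus a unique stationary law, and it attracts uniformly. If $t_K/K\to\infty$, we apply the first assertion from time $t_K-TK$, along subsequences, and let $T\to\infty$. The case $\mathbf k=(k,-k)$ gives~\eqref{eq:amp}.
\end{proof}

\section*{Discussion}

For equal mitosis, the limits of large population and large time do not commute. Letting $K\to\infty$ first leads to the periodic solution of~\cite{BDG,GM}, which keeps the whole initial distribution of phases. At times large compared with $K$, only the extreme points of this family are seen, namely the combs. Individual variability restores the stable size distribution exactly when $K\e^2\to\infty$. Corollary~\ref{cor} also concerns simulations: for $\e=0$, a long run of the Moran algorithm does not return the Perron eigenvector, however many particles are used.

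The threshold limits the situations in which this synchrony can be observed. The factor $4\pi^2/\log^22$ in the amplitude is close to $82$. With a variability of a few percent, the effect is therefore confined to very small cultures. Read in the other direction, Theorem~\ref{th:main} says that when $K\e^2$ is large, no feedback on the division times and no schedule of dilutions can keep the phases coherent, as long as homeostasis holds and the removed cells are chosen uniformly.

We have identified the critical window only when the biomass is held constant. In the Moran model the removal rate oscillates with the culture itself. We expect the bias in~\eqref{eq:rem} to survive the averaging there, and to act as an interaction between phases. The exponent $1/16$ in Theorem~\ref{th:anc} has not been optimised. Finally, our growth noise is white and our growth law is linear. Inherited growth rates~\cite{RT} and slightly nonlinear growth laws~\cite{DHT} should have a similar threshold, with $\e^2$ replaced by their damping rate, but we have not proved this.

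\end{document}
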